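\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\sfD}{{\mathsf D}}
\newcommand{\sfG}{{\mathsf G}}
\newcommand{\sfR}{{\mathsf R}}
\newcommand{\sfT}{{\mathsf T}}
\newcommand{\U}{{\mathrm U}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
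\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}
\title{Moment Angle Complexes and Divided Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a simplicial complex on $[m]$, let $\sfG$ be any closed subgroup of
$\sfT=\U(1)^m$, and put $\sfR:=\sfT/\sfG$. A theorem of Luo, Matsumura and Moore identifies
the equivariant cohomology $H^*_{\sfG}(\calZ_K;\ZZ)$ of the moment angle complex with
$\Tor^*_{H^*(B\sfR;\ZZ)}(\ZZ[K],\ZZ)$ as a graded $H^*(B\sfT;\ZZ)$-module. We give a short
elementary proof. Multiplication of polynomials makes $B\sfG$ a commutative monoid, and the
isomorphism is obtained by evaluating cochains on products of loops and divided powers of
$2$-chains. No formality theorem, bar construction or spectral sequence is used. The
criterion for $H^*_{\sfG}(\calZ_K;\ZZ)$ to be a quotient of the Stanley-Reisner ring
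$\ZZ[K]$ follows in a few lines.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

By theorems of Danilov \cite{Danilov}, Jurkiewicz \cite{Jurkiewicz} and Davis-Januszkiewicz
\cite{DJ}, one obtains the integral cohomology of a complete smooth toric variety or a
quasi-toric manifold by dividing a Stanley-Reisner ring by linear forms. For non-compact
varieties and for orbifolds, higher $\Tor$ groups can also contribute. In all of these cases
the cohomology in question is the equivariant cohomology of a \emph{moment angle complex}
$\calZ_K$ with respect to a subgroup of the torus $\sfT:=\U(1)^m$.

Write $\ZZ[\sfT^*]:=H^*(B\sfT;\ZZ)=\ZZ[x_1,\dots,x_m]$. For a quotient torus $\sfR$ of
$\sfT$, the ring $\ZZ[\sfR^*]:=H^*(B\sfR;\ZZ)$ is generated inside $\ZZ[\sfT^*]$ by linear
forms $u_1,\dots,u_n$. After setting up a model for the Borel construction in Section
\ref{bg}, we give in Section \ref{secproof} a direct proof of

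\begin{thma}[Luo-Matsumura-Moore \cite{LMM}]
For every simplicial complex $K$ on $[m]$ and every closed subgroup $\sfG\subset\sfT$,
connected or not, with quotient $\sfR:=\sfT/\sfG$, one has
\[
H^*_{\sfG}(\calZ_K;\ZZ)\cong\Tor^*_{\ZZ[\sfR^*]}(\ZZ[K],\ZZ)
\quad\mbox{as graded $\ZZ[\sfT^*]$-modules.}
\]
\end{thma}

A formula of this kind was proposed by Buchstaber-Panov \cite[Theorem 7.37]{BP} for freely
acting subtori. If $\sfG$ is trivial or a coordinate subtorus, the Borel construction is a
polyhedral product and one can work one coordinate at a time; see
Baskakov-Buchstaber-Panov \cite{BBP} and Panov-Zeinikesheva \cite{PZ}. For general $\sfG$,
the proofs known to us recover the $\sfG$-equivariant cohomology from the
$\sfT$-equivariant cochains, and then replace those cochains by $\ZZ[K]$ up to coherent
homotopy. Franz \cite{FranzPre,Franz06} obtained the additive isomorphism for smooth toric
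varieties in this way, by Koszul duality \cite{Franz03} and a formality theorem. The proof
in \cite{LMM} rests on the same two results. Panov \cite{Panov} sketched an argument through
the Eilenberg-Moore spectral sequence and strongly homotopy multiplicative maps. Franz
\cite{Franz21} showed that the ring isomorphism asserted there can fail, and determined the
correct product using formality of homotopy Gerstenhaber algebras.

We avoid both steps by writing down the isomorphism. We realize the Borel construction as a
subspace of a model of $B\sfG$ that is a commutative topological monoid. The singular chains
of this monoid form a graded commutative ring. In it we choose loops $r_1,\dots,r_n$ and
$2$-chains $y_1,\dots,y_m$ with $\partial y_j=\sum_iB_{ij}r_i$, where
$u_i=\sum_jB_{ij}x_j$. The isomorphism is induced by the single map
\begin{equation}\label{Theta}
\Theta(f):=\sum_{a,I}
f\Bigl(\frac{y_1^{a_1}}{a_1!}\cdots\frac{y_m^{a_m}}{a_m!}\,\prod_{i\in I}r_i\Bigr)\,x^a\xi_I
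\end{equation}
from singular cochains to the Koszul complex $\ZZ[K]\otimes\Lambda(\xi_1,\dots,\xi_n)$. Two
Leibniz rules show that $\Theta$ commutes with the differentials and with each $x_j$, already
on cochains. The five lemma shows that it is a quasi-isomorphism. Only textbook algebraic
topology is assumed.

In Section \ref{secCM} we deduce the other two statements singled out in \cite{LMM}.

\begin{thmb}[\cite{LMM}]
These conditions are equivalent:
$(1)$ $\Tor_1^{\ZZ[\sfR^*]}(\ZZ[K],\ZZ)=0$;
$(2)$ $H^*_{\sfG}(\calZ_K;\ZZ)\cong\ZZ[K]/\lan u_1,\dots,u_n\ran$ as graded rings;
$(2')$ the restriction $\iota^*:H^*_{\sfT}(\calZ_K;\ZZ)\to H^*_{\sfG}(\calZ_K;\ZZ)$ is onto;
$(3)$ $H^{odd}_{\sfG}(\calZ_K;\ZZ)=0$.
\end{thmb}

The cohomology of the quotient stack $[\calZ_K/\sfG]$ is $H^*_{\sfG}(\calZ_K;\ZZ)$ (see
\cite{Edidin}), so the following is a special case of the two theorems.

\begin{corc}[\cite{LMM}]
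A toric orbifold $\calX=[\calZ_K/\sfG]$ has
$H^*(\calX;\ZZ)\cong\Tor^*_{\ZZ[\sfR^*]}(\ZZ[K],\ZZ)$. Its cohomology ring is
$\ZZ[K]/\lan u_1,\dots,u_n\ran$ exactly when $H^{odd}(\calX;\ZZ)=0$, and exactly when
$\Tor_1^{\ZZ[\sfR^*]}(\ZZ[K],\ZZ)=0$.
\end{corc}

Several ingredients come from earlier work. Divided powers for the shuffle product (Lemma
\ref{divided}) go back to Cartan \cite{Cartan}. Lemma \ref{derivation} is a case of the
compatibility of the shuffle and Alexander-Whitney maps \cite[(17.6)]{EMoore}. We prove both
from scratch. The closest precedents are due to Franz, who used divided powers in the chains
of a torus to change the loops representing its homology \cite[Proposition 5.1]{FranzPre},
and who built a map from a Koszul complex to the chains of $E\sfT$ by recursion (see
\cite[Section 4.1]{FranzFu}). Complexes with exterior and divided power generators also
occur in Kallel-Salvatore \cite{KS}, as cellular models for symmetric products of
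$2$-complexes. What we add is that taking divided powers in $B\sfG$ itself proves Theorem A
directly, with its module structure, for all $K$ at once.

\section{{\bf Moment Angle Complexes and Commutative Monoids}}\label{bg}

In this section we fix notation and recall the standard facts that we need. Coefficients are
in $\ZZ$ unless stated otherwise.

\subsection{Moment Angle Complexes}
Let $K$ be a simplicial complex on $[m]:=\{1,\dots,m\}$; we have $\varnothing\in K$, and
ghost vertices are allowed. With $\sfD\subset\CC$ the closed unit disk, put
\[
\calZ_K:=\bigcup_{\sigma\in K}\sfD^{\sigma}\times\U(1)^{[m]\setminus\sigma}\subset\sfD^m,
\qquad
\ZZ[K]:=\ZZ[x_1,\dots,x_m]\Big/\Bigl\lan\prod_{j\in\sigma}x_j,\ \sigma\notin K\Bigr\ran .
\]

\begin{notation}\label{notation}
Let $\sfG\subset\sfT$ be a closed subgroup. Choose an isomorphism $\sfR\cong\U(1)^n$ and
write the projection $\sfT\to\sfR$ as $t\mapsto(\prod_jt_j^{B_{ij}})_i$. Fix a generator $x$
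of $H^2(\CP^\infty)$, and let $x_j$ be its pullback from the $j$-th factor of
$B\sfT=(\CP^\infty)^m$. Then $u_i=\sum_jB_{ij}x_j$.

Let $e_1,\dots,e_m$ be the unit vectors in $\NN^m$, where $0\in\NN$. For $a\in\NN^m$ we use
the multi-index symbols $x^a$, $a!$ and $|a|$. A subset $A\subset\NN^m$ is a \emph{lower set}
if $a\in A$ and $b\leq a$ coordinatewise imply $b\in A$. An example is
\[
A(K):=\bigl\{a\in\NN^m \bigm| \{j\mid a_j>0\}\in K\bigr\},
\]
and the monomials $x^a$ with $a\in A(K)$ form a $\ZZ$-basis of $\ZZ[K]$.
\end{notation}

\begin{defn}\label{koszul}
Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_n$. For $I\subset[n]$, let $\xi_I$
be the product of the $\xi_i$, $i\in I$, in increasing order. The \emph{Koszul complex} is
the complex of $\ZZ[\sfT^*]$-modules
\begin{equation}\label{koszuld}
\ZZ[K]\otimes\Lambda,\qquad
d=\sum_iu_i\frac{\partial}{\partial\xi_i}=\sum_{i,j}B_{ij}\,x_j\frac{\partial}{\partial\xi_i}.
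\end{equation}
Its homology in exterior degree $q$ is $\Tor_q^{\ZZ[\sfR^*]}(\ZZ[K],\ZZ)$. The sum over all
$q$, graded by $\deg x_j=2$ and $\deg\xi_i=1$, is $\Tor^*_{\ZZ[\sfR^*]}(\ZZ[K],\ZZ)$.
\end{defn}

\subsection{A Commutative Model of $B\sfG$}
Give $\CC[z]$ the Hermitian norm in which the monomials are orthonormal, and let $S^\infty$
be its unit sphere with the usual CW topology. The product $(f,g)\mapsto fg/\|fg\|$ makes
$S^\infty$ a commutative topological monoid, and the constants form the subgroup $\U(1)$.
Hence
\[
E\sfT:=(S^\infty)^m,\qquad B\sfG:=E\sfT/\sfG,\qquad B\sfT:=E\sfT/\sfT
\]
are commutative topological monoids. The projection $\pi:B\sfG\to B\sfT$ is a homomorphism.
It is also a principal $\sfR$-bundle, on which $\sfR=\pi^{-1}(1)$ acts by multiplication.

The space $B\sfT$ has one cell for each $a\in\NN^m$. It consists of the classes of
$(f_1,\dots,f_m)$ with $\deg f_j=a_j$, has dimension $2|a|$, and has closure
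$\CP^a:=\CP^{a_1}\times\dots\times\CP^{a_m}$. Since degrees add,
\begin{equation}\label{degrees}
\CP^a\cdot\CP^b\subset\CP^{a+b}.
\end{equation}
For a lower set $A$, put
\[
Q_A:=\bigcup_{a\in A}\CP^a\subset B\sfT,\qquad P_A:=\pi^{-1}(Q_A)\subset B\sfG .
\]
The next lemma is the usual description of the Davis-Januszkiewicz space when $\sfG=\sfT$
(cf.\ \cite[Chapter 6]{BP}).

\begin{lem}\label{model}
$H^*_{\sfG}(\calZ_K)\cong H^*(P_{A(K)})$ as graded $\ZZ[\sfT^*]$-algebras.
\end{lem}
\begin{proof}
We have $P_{A(K)}=W/\sfG$ for
$W:=\bigcup_{\sigma\in K}(S^\infty)^{\sigma}\times\U(1)^{[m]\setminus\sigma}\subset E\sfT$.
The map $S^\infty\to\sfD$, $f\mapsto f(0)$, is $\U(1)$-equivariant and is the identity on
$\U(1)$. As both spaces are contractible, it is a homotopy equivalence relative to $\U(1)$
\cite[Proposition 0.19]{Hatcher}. Applied in each coordinate, it gives a $\sfT$-map
$\varepsilon:W\to\calZ_K$ that is an ordinary homotopy equivalence. The same is then true of
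$W\to E\sfT\times\calZ_K$, $v\mapsto(v,\varepsilon(v))$. By the homotopy sequences of the two
principal $\sfG$-bundles, the induced map $W/\sfG\to(E\sfT\times\calZ_K)/\sfG$ is a weak
equivalence. It commutes with the projections to $B\sfT$.
\end{proof}

\subsection{The Shuffle Product}
Let $C_*(Y)$ be the normalized singular chain complex of a space $Y$. It is free abelian on
the non-degenerate simplices. Its dual is $C^*(Y)$, with $df:=f\circ\partial$.

Let $M$ be a commutative topological monoid, with iterated multiplication $\mu:M^k\to M$.
The \emph{shuffle product} makes $C_*(M)$ an associative, unital, graded commutative ring,
functorial in $M$, on which $\partial$ is a graded derivation \cite[Sections 5, 6]{EML}. For
simplices $s_i:\Delta^{p_i}\to M$ it is given by
\begin{equation}\label{shuffle}
s_1\cdots s_k=\sum_w(-1)^{\inv w}\ \mu\circ(s_1\times\dots\times s_k)\circ\hat w .
\end{equation}
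Here $w$ runs over the words in which each letter $i\in[k]$ occurs $p_i$ times, and $\inv w$
counts the pairs of positions at which a larger letter precedes a smaller one. The map
$\hat w$ is the affine simplex in $\Delta^{p_1}\times\dots\times\Delta^{p_k}$ whose vertices
are found by starting at $(0,\dots,0)$ and reading the letter $i$ as ``move to the next
vertex in the $i$-th factor''.

\section{{\bf The Proof of Theorem A}}\label{secproof}

In view of Lemma \ref{model}, Theorem A follows from the next statement.

\begin{thm}\label{main}
There is a quasi-isomorphism $\Theta:C^*(P_{A(K)})\to\ZZ[K]\otimes\Lambda$ with
$\Theta(1)=1$ that induces a $\ZZ[\sfT^*]$-linear map in cohomology.
\end{thm}

We begin with two lemmas, both read off from \eqref{shuffle}.

\begin{lem}\label{divided}
If $y\in C_2(B\sfG)$, then $y^k$ is divisible by $k!$ in $C_{2k}(B\sfG)$.
\end{lem}
\begin{proof}
Write $y=\sum_sn_ss$ and expand $y^k$ by \eqref{shuffle}. The terms are indexed by tuples
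$(s_1,\dots,s_k;w)$, where each letter occurs twice in $w$. The symmetric group on $[k]$ acts
on these tuples by permuting the $s_i$ and renaming the letters accordingly. The action is
free, because every letter occurs in $w$. It preserves the coefficient
$n_{s_1}\cdots n_{s_k}$, and it preserves the singular simplex because $B\sfG$ is
commutative. It also preserves the sign: exchanging the letters $i$ and $i+1$ replaces the
number $\nu$ of inversions between them by $4-\nu$, and affects no other inversion. So each
orbit contributes $k!$ equal terms.
\end{proof}

Choose a cocycle $c_j\in C^2(B\sfT)$ representing $x_j$, and let $\kappa_j$ be the cap
product with $\pi^*c_j$. Thus, for a $p$-simplex $s$ in $B\sfG$,
\[
\kappa_j(s):=c_j\bigl(\pi\circ s|_{[0,1,2]}\bigr)\ s|_{[2,\dots,p]}
\]
if $p\geq2$, and $\kappa_j(s):=0$ otherwise. By the definition of the cup product,
\begin{equation}\label{capcup}
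\pi^*c_j\cup f=f\circ\kappa_j
\end{equation}
for each cochain $f$ on a subspace of $B\sfG$. Note that $\kappa_j(s)=0$ if the front face
$s|_{[0,1,2]}$ lies in $\sfR$, for then its projection is degenerate.

Call a simplex in $B\sfG$ \emph{flat} if its $1$-skeleton is mapped into $\sfR$. Let
$\calF\subset C_*(B\sfG)$ be the span of the flat simplices.

\begin{lem}\label{derivation}
$\calF$ is a subring, and $\kappa_j(st)=\kappa_j(s)\,t+s\,\kappa_j(t)$ for $s,t\in\calF$.
\end{lem}
\begin{proof}
Let $s$ and $t$ be flat simplices of dimensions $p$ and $q$. The map $\mu\circ(s\times t)$
sends the product of the $1$-skeleta of $\Delta^p$ and $\Delta^q$ into $\sfR$. This product
contains the $1$-skeleton of every $\hat w$, so $st\in\calF$.

The formula is trivial if $p+q<2$. Otherwise, sort the words in \eqref{shuffle} by their
first two letters. If these are $12$ or $21$, the front face of $\hat w$ lies in a product of
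two edges, so $\kappa_j$ kills the term. If $w=11w'$, the front face of the term has the same
projection to $B\sfT$ as that of $s$. Its back face is the simplex attached to $w'$ in the
product of $s|_{[2,\dots,p]}$ and $t$, and $\inv w=\inv w'$. These words therefore contribute
$\kappa_j(s)\,t$. Likewise the words $w=22w'$ contribute $s\,\kappa_j(t)$, since for them
$\inv w=\inv w'+2p$.
\end{proof}

\begin{construction}\label{generators}
The map $\psi:\sfD\to S^\infty$, $\zeta\mapsto\zeta+\sqrt{1-|\zeta|^2}\,z$, is the identity
on $\U(1)$ and lifts a characteristic map for the $2$-cell of $\CP^1$. Let
$h:\Delta^2\to\sfD$ be a homeomorphism taking the last vertex to $1$. Then $\psi h$ projects
to a cycle generating $H_2(\CP^\infty)$. Replacing $h$ by its complex conjugate if
necessary, we may assume that $x$ takes the value $1$ on this cycle. Orient $\U(1)$ by the
cycle $\partial h$.

Let $r_i\in C_1(\sfR)$ be a loop going once around the $i$-th factor of $\sfR=\U(1)^n$ in
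the positive direction. Let $s_j$ be the image in $B\sfG$ of the simplex
$(1,\dots,\psi h,\dots,1)$, with $\psi h$ in position $j$. Its boundary is the image in
$\sfR$ of the $j$-th circle of $\sfT$, and so is homologous in $\sfR$ to $\sum_iB_{ij}r_i$.
Choose $b_j\in C_2(\sfR)$ with $\partial b_j=\sum_iB_{ij}r_i-\partial s_j$, and put
$y_j:=s_j+b_j$. The chains $r_i$ and $y_j$ belong to $\calF$, and
\begin{equation}\label{gens}
\partial r_i=0,\qquad\partial y_j=\sum_iB_{ij}r_i,\qquad
\kappa_j(r_i)=0,\qquad\kappa_j(y_k)=\delta_{jk}\cdot1 .
\end{equation}
By Lemma \ref{divided} we may define $y^{[a]}:=y_1^{a_1}\cdots y_m^{a_m}/a!$ for
$a\in\NN^m$.
\end{construction}

The $r_i$ anticommute, and $r_i^2=0$ because $C_*(B\sfG)$ is torsion-free. Their products
$r_I$, $I\subset[n]$, taken in increasing order, represent a basis of $H_*(\sfR)$ by the
K\"unneth theorem. Since $y_j$ lies over $\CP^{e_j}$, the chain $y^{[a]}r_I$ lies over
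$\CP^a$ by \eqref{degrees}. Apply the Leibniz rules for $\partial$ and $\kappa_j$ to
$y^ar_I$, use \eqref{gens}, and divide by $a!$. This gives
\begin{align}
\partial\bigl(y^{[a]}r_I\bigr)&=\sum_{i,j}B_{ij}\,y^{[a-e_j]}\,r_i\,r_I,\label{boundary}\\
\kappa_j\bigl(y^{[a]}r_I\bigr)&=y^{[a-e_j]}\,r_I.\label{cap}
\end{align}
Here and below, a term indexed by $a-e_j$ is zero if $a_j=0$.

For a lower set $A$, let $L_A$ be the tensor product of the free abelian group on symbols
$\gamma_a$, $a\in A$, with the exterior algebra on $\rho_1,\dots,\rho_n$. Put
$\deg\gamma_a=2|a|$, $\deg\rho_i=1$ and
\begin{equation}\label{Ld}
\partial(\gamma_a\rho_I):=\sum_{i,j}B_{ij}\,\gamma_{a-e_j}\,\rho_i\,\rho_I .
\end{equation}
By \eqref{boundary} we have a chain map
\[
\Phi_A:L_A\to C_*(P_A),\qquad\gamma_a\rho_I\mapsto y^{[a]}r_I .
\]

\begin{prop}\label{quasi}
$\Phi_A$ is a quasi-isomorphism for every lower set $A$.
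\end{prop}
\begin{proof}
A compact subset of $Q_A$ lies in a finite subcomplex, so by taking direct limits we may
assume that $A$ is finite. We use induction on its size, starting from $A=\varnothing$. Let
$a\in A$ be maximal, and put $A':=A\setminus\{a\}$ and $p:=2|a|$. The complex $L_A/L_{A'}$
has zero differential and basis $\gamma_a\rho_I$, $I\subset[n]$. By the five lemma, it is
enough to show that the relative cycles $y^{[a]}r_I$ represent a basis of
$H_*(P_A,P_{A'})$.

The space $Q_A$ is obtained from $Q_{A'}$ by attaching one $p$-cell. Since the disk $D^p$ is
contractible, the characteristic map has a lift $\chi:D^p\to P_A$. The $\sfR$-equivariant
map $(v,g)\mapsto\chi(v)g$ presents $P_A$ as $P_{A'}$ with $D^p\times\sfR$ attached along
$\partial D^p\times\sfR$. By excision and the K\"unneth theorem, $H_*(P_A,P_{A'})$ is
therefore the free $H_*(\sfR)$-module on the class $[\chi]$ of degree $p$. In particular,
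\[
\pi_*:H_p(P_A,P_{A'})\to H_p(Q_A,Q_{A'})\cong H_p(\CP^a)\cong\ZZ
\]
is an isomorphism. Now $\pi_*$ is a ring homomorphism on chains and $\pi_*r_i=0$, so
$\pi_*y^{[a]}$ is a cycle in $\CP^a$ by \eqref{boundary}. Using \eqref{capcup} and
\eqref{cap} a total of $|a|$ times, we find $\lan x^a,\pi_*y^{[a]}\ran=1$. Thus this cycle
generates $H_p(\CP^a)$. Hence $y^{[a]}$ represents $\pm[\chi]$, and the $y^{[a]}r_I$
represent a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A:=A(K)$. Identify the degreewise dual of $L_A$ with $\ZZ[K]\otimes\Lambda$ by making
the basis $x^a\xi_I$ dual to the basis $\gamma_a\rho_I$. The transpose of
$\gamma_a\mapsto\gamma_{a-e_j}$ is multiplication by $x_j$ in $\ZZ[K]$, and the transpose of
left multiplication by $\rho_i$ is $\partial/\partial\xi_i$. So the transpose of \eqref{Ld}
is the Koszul differential \eqref{koszuld}.

Let $\Theta$ be the transpose of $\Phi_A$. It is given by \eqref{Theta}, summed over
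$a\in A$ and $I\subset[n]$, and $\Theta(1)=1$. By Proposition \ref{quasi}, $\Phi_A$ is a
quasi-isomorphism between non-negatively graded complexes of free abelian groups. It is
therefore a chain homotopy equivalence, and so is $\Theta$. Finally, \eqref{capcup} and
\eqref{cap} give
\[
\Theta(\pi^*c_j\cup f)=\sum_{a,I}f\bigl(y^{[a-e_j]}r_I\bigr)\,x^a\xi_I=x_j\,\Theta(f).
\qedhere
\]
\end{proof}

\begin{rem}\label{extras}
We record what else the argument gives, and its limits.
\begin{itemize}
\item[(1)] For $\sfG=\sfT$ we have $n=0$, and we recover $H^*_{\sfT}(\calZ_K)\cong\ZZ[K]$
\cite{DJ}, which was not used above.
\item[(2)] The chains $y^{[a]}r_I$ do not depend on $K$, so $\Theta$ commutes with
restriction to subcomplexes of $K$. Applying $\Hom(-,k)$ to $\Phi_{A(K)}$ gives Theorem A
over any commutative ring $k$.
\item[(3)] We do not compute the full cup product; for this see \cite{Franz21}. It is also
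remarked in \cite{LMM} that the formula persists for other $\sfT$-spaces if one assumes a
formality hypothesis. Our proof uses the geometry of $\calZ_K$ and does not address that
remark.
\end{itemize}
\end{rem}

\section{{\bf Big Cohen-Macaulayness}}\label{secCM}

In the terminology of \cite{LMM}, condition (1) of Theorem B says that $\ZZ[K]$ is \emph{big
Cohen-Macaulay} over $\ZZ[\sfR^*]$. The theorem is an analogue of a result of Franz-Puppe
\cite[Theorem 1.1]{FranzPuppe}. To derive it from Theorem \ref{main} we need only the
classical rigidity of Koszul homology (cf.\ \cite[Chapter IV.A]{Serre}), whose proof we
include. We abbreviate $\Tor_q:=\Tor_q^{\ZZ[\sfR^*]}(\ZZ[K],\ZZ)$.

\begin{lem}\label{rigid}
If $\Tor_1=0$, then $\Tor_q=0$ for all $q\geq1$.
\end{lem}
\begin{proof}
Let $H_q(k)$ be the homology in exterior degree $q$ of the subcomplex
$\ZZ[K]\otimes\Lambda(\xi_1,\dots,\xi_k)$ of \eqref{koszuld}. Separating the terms that
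contain $\xi_k$ gives exact sequences
\[
H_q(k-1)\xrightarrow{\ u_k\ }H_q(k-1)\longrightarrow H_q(k)\longrightarrow H_{q-1}(k-1).
\]
We show by induction on $k$ that $H_1(k)=0$ implies $H_q(k)=0$ for all $q\geq1$. This is
clear for $k=0$. If $k>0$ and $H_1(k)=0$, then $u_k$ maps $H_1(k-1)$ onto itself. As this
module is non-negatively graded and $u_k$ raises degrees, it is zero. By induction
$H_q(k-1)=0$ for all $q\geq1$, and the sequence gives $H_q(k)=0$ for $q\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume (1). By Lemma \ref{rigid}, $\Theta$ induces a $\ZZ[\sfT^*]$-linear isomorphism of
$H^*_{\sfG}(\calZ_K)$ with $\Tor_0=\ZZ[K]/\lan u_1,\dots,u_n\ran$ that sends $1$ to $1$. So
the ring homomorphism $\ZZ[\sfT^*]\to H^*_{\sfG}(\calZ_K)$ is onto and has the same kernel as
$\ZZ[\sfT^*]\to\Tor_0$. This proves (2). It also proves $(2')$, since that homomorphism
factors through $\iota^*$.

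Each of (2) and $(2')$ implies (3), because $H^*_{\sfT}(\calZ_K)\cong\ZZ[K]$ lies in even
degrees. Finally (3) implies (1) by Theorem A, because $\Tor_1$ lies in odd degrees.
\end{proof}

\section{{\bf Examples}}

\begin{exm}[Cyclic Groups]
Let $m=1$, let $K$ be a point, and let $\sfG\subset\U(1)$ have order $\ell$. Then
$P_{A(K)}=B\sfG$ and we may take $B=(\ell)$. Formula \eqref{boundary} reads
$\partial y^{[k]}=\ell\,y^{[k-1]}r$, which is the usual chain complex of the infinite lens
space. Its dual gives $H^*(B\sfG)=\ZZ[x]/\lan\ell x\ran$. Ordinary powers satisfy
$\partial y^k=k\ell\,y^{k-1}r$, and would give $\ZZ/k\ell$ in place of $\ZZ/\ell$ in
homological degree $2k-1$. Thus the division by $k!$ is what makes the argument work over
$\ZZ$.
\end{exm}

\begin{exm}[Real Projective $3$-Space]
Let $K$ consist of two points and let $\sfG=\{\pm(1,1)\}$, so that
$\calZ_K/\sfG=\mathbb{RP}^3$. We may take $u_1=x_1-x_2$ and $u_2=2x_2$. The element $u_1$ is
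not a zero divisor in $\ZZ[K]$, and the quotient by it is $\ZZ[x]/\lan x^2\ran$. Hence
$\Tor_0$ and $\Tor_1$ are the cokernel and the kernel of $2x$ on this ring. We find $\ZZ$,
$\ZZ/2$ and $\ZZ$ in degrees $0$, $2$ and $3$, and the conditions of Theorem B all fail.
Modulo $2$, the class of $\xi_2$ spans degree $1$ and has square zero, unlike the generator
of $H^1(\mathbb{RP}^3;\ZZ/2)$. This is Franz's example \cite{Franz21}, and it shows that
$\Theta$ cannot be multiplicative in general.
\end{exm}

\end{document}
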